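\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathbb F}

\title{Complete permutation monomials from permutation polynomials of prime degree: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bartoli, Giulietti, Quoos, and Zini determined the complete permutation monomials of degree $\frac{q^n-1}{q-1}+1$ over $\F_{q^n}$ when $n+1$ is prime and $q>(n+1)^4$. We give a short proof, valid in every characteristic and for $q\ge n^4$, which does not rely on the classification of exceptional polynomials. Its only deep ingredient is the Hasse--Weil bound. We also correct some cases of the original statement, and show that a related conjecture of Wu, Li, Helleseth, and Zhang needs a further hypothesis.
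\end{abstract}

{\bf Keywords:} Permutation polynomials, complete permutation polynomials, exceptional polynomials, Dickson polynomials.

\section{Introduction}

A polynomial over a finite field is a \emph{permutation polynomial} (PP) when it acts bijectively on that field, and it is \emph{exceptional} when it does so on infinitely many finite extensions. A PP that remains a PP after $x$ is added to it is a \emph{complete permutation polynomial} (CPP).

Much attention has been paid to CPPs of $\F_{q^n}$ of the form
$$b^{-1}x^d,\qquad d=\frac{q^n-1}{q-1}+1,\qquad b\in\F_{q^n}^*,$$
where $q$ is a power of a prime $p$. For small $n$, see \cite{Z,WLHZ,WLHZ2015,BGZ}. When $\ell=n+1$ is prime and $q>\ell^4$, they were classified by Bartoli, Giulietti, Quoos, and Zini \cite[Theorems 3.1 and 4.1]{BGQZ}. Feng, Lin, Wang, and Wang \cite{FLWW} later obtained some of the examples by elementary means, without a converse.

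The proof in \cite{BGQZ} passes to a PP of degree $\ell$ over $\F_q$ and invokes the classification of exceptional polynomials of prime degree. This comes from work of Schur and Fried \cite{Schur,Fried,Mu1} for $\ell\neq p$, and of Fried, Guralnick, and Saxl \cite{FGS} for $\ell=p$. The families are then examined one at a time. Dickson polynomials require a factorization from \cite{BZ}, followed by a discussion of quadratic characters for odd $p$ and of traces for $p=2$.

We keep the first reduction, but then work with the roots of the PP. We show directly that they can be indexed by $j\in\F_\ell$ so that one of the following holds.
\begin{itemize}
\item[A)] $\ell\ne p$ and $\rho_j=u(\zeta^j-1)+v(\zeta^{-j}-1)$, with $\zeta$ a primitive $\ell$-th root of unity.
\item[B)] $\ell=p$ and $\rho_j=(v+ju)^k-v^k$, with $u\neq0$, $k\mid n$, and $k<n$.
\end{itemize}
Both formulas come from one dimension count. The roots of the generic fibre lie in the Riemann--Roch space of a divisor of some degree $k$, and the Galois action forces this space to have dimension at least $k+1$. Hence the splitting field is rational. No ramification theory or genus formula is needed.

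Once the roots are written in this way, the Frobenius map multiplies the index $j$ by a constant, and what is left is to ask whether that constant is a primitive root. In particular, power maps and Dickson polynomials, in odd and even characteristic, become a single case.

The formulas A) and B) are known in substance from the classification quoted above. The use of Burnside's theorem and of Lagrange resolvents in this setting is also classical; see \cite{Schur,Fried,Mu1}. Our contribution is the dimension count, which we have not found in the literature, and the resulting short route to the CPPs. We quote only the Hasse--Weil bound, basic facts on divisors, and the textbook criterion for a Dickson polynomial to be a PP.

Section \ref{sec:prel} collects three standard facts, with proofs. Section \ref{sec:roots} establishes A) and B). The classification is Theorem \ref{thmA} in Section \ref{sec:A} together with Theorem \ref{thmB} in Section \ref{sec:B}. Remarks \ref{remA} and \ref{remB} match these with the lists in \cite{BGQZ} and record the corrections that those lists need. The conjecture of Wu, Li, Helleseth, and Zhang is treated in Corollary \ref{cor} and Remark \ref{remC}.

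\section{Preliminaries}\label{sec:prel}

From now on $K$ is an algebraic closure of $\F_q$ and $\ell=n+1$ is an odd prime. (For $\ell=2$ there are no examples, since $x^2+bx$ vanishes at $0$ and $-b$.) For $b\in\F_{q^n}^*$ put
$$g_b(x)=x\prod_{i=0}^{n-1}\bigl(x+b^{q^i}\bigr)\in\F_q[x].$$
The following reduction appears in \cite{Z,WLHZ}.

\begin{proposition}\label{reduction}
The monomial $b^{-1}x^d$ is a CPP of $\F_{q^n}$ if and only if $\ell\nmid q-1$ and $g_b$ is a PP of $\F_q$. In this case $b\notin\F_q$.
\end{proposition}

\begin{proof}
The integer $d$ is prime to $\frac{q^n-1}{q-1}$, and $d\equiv\ell\pmod{q-1}$. So $x^d$ is a PP exactly when $\ell\nmid q-1$.

Let $N(x)=x^{d-1}$ be the norm, which maps $\F_{q^n}$ onto $\F_q$. The map $F(x)=x^d+bx=x(N(x)+b)$ satisfies $N\circ F=g_b\circ N$ on $\F_{q^n}$. Hence, if $F$ is onto, so is $g_b$. Conversely, let $g_b$ be a PP. Then $b\notin\F_q$, because $g_b(-b)=g_b(0)$. If $F(x)=F(y)$, then $N(x)=N(y)$, and cancelling the non-zero factor $N(x)+b$ gives $x=y$.
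\end{proof}

\begin{remark}\label{orbit}
Zero is a simple root of $g_b$, and the other roots form the orbit of $-b$ under the Frobenius map $x\mapsto x^q$. Conversely, let $(\rho_j)_{j\in\F_\ell}$ satisfy $\rho_0=0$, $\rho_1=-b$, and $\rho_j^q=\rho_{\theta j}$ for a generator $\theta$ of $\F_\ell^*$. Then $g_b=\prod_j(x-\rho_j)$.
\end{remark}

For a polynomial $g$ write $\Phi_g(X,Y)=\frac{g(X)-g(Y)}{X-Y}$.

\begin{proposition}\label{weil}
Let $g$ be a PP of $\F_q$ of degree $\ell$ with $g'\neq0$. If $q\ge n^4$, then $\Phi_g$ is reducible over $K$.
\end{proposition}

\begin{proof}
The projective plane curve defined by $\Phi_g$ has degree $n$. Its affine $\F_q$-rational points lie on the line $X=Y$, where $\Phi_g(X,X)=g'(X)$. So it has at most $n$ of them, and at most $n$ more at infinity. By the Hasse--Weil bound for possibly singular curves \cite{AP}, an absolutely irreducible plane curve of degree $n$ has at least
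$$q+1-(n-1)(n-2)\sqrt q>(3n-2)\sqrt q>2n$$
rational points.
\end{proof}

The next result is Burnside's theorem on groups of prime degree. The proof is a variant of those of Wielandt and M\"uller; see \cite{Mu2}.

\begin{proposition}\label{burnside}
Let $G$ be a group of permutations of $\F_\ell$ that contains $j\mapsto j+1$ and is not $2$-transitive. Then every $\pi\in G$ has the form $j\mapsto hj+c$.
\end{proposition}

\begin{proof}
The stabilizer of $0$ has an orbit $U\subset\F_\ell^*$ with $|U|\le n/2$. It contains the map $y\mapsto\pi(j+y)-\pi(j)$, so $\pi(j+U)=\pi(j)+U$ for all $j$. Therefore the operator
$$(Tf)(j)=\sum_{y\in U}\bigl(f(j+y)-f(j)\bigr)$$
on functions $f\colon\F_\ell\to\F_\ell$ commutes with $f\mapsto f\circ\pi$. Identify functions with polynomials of degree less than $\ell$, and let $V_i$ consist of those of degree at most $i$.

Let $s\geq1$ be least with $\sum_{y\in U}y^s\ne0$. The Vandermonde determinant shows that $s\le|U|$. By the binomial theorem, $T$ kills $V_{s-1}$ and lowers any larger degree by exactly $s$. Thus $\ker T=V_{s-1}$, and $\ker T^2=V_1$ if $s=1$. So some $V_i$ with $1\le i\le n/2$ is stable under $f\mapsto f\circ\pi$.

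It follows that the functions $j\mapsto\pi(j)^\nu$, $1\le\nu\le i$, lie in $V_i$. By induction on $\nu$, the polynomial $\pi(X)^\nu$ itself has degree at most $i$: its degree is at most $2i<\ell$, so it needs no reduction modulo $X^\ell-X$. Taking $\nu=i$ gives $\deg\pi\le1$.
\end{proof}

\section{The roots of a PP of prime degree}\label{sec:roots}

We use two basic facts on a function field $\Omega$ over $K$ \cite[Lemma 1.4.8 and Theorem 1.4.11]{St}. The pole divisor of a non-constant $y$ has degree $[\Omega:K(y)]$. Subtracting one place from a divisor $E$ lowers the dimension of the Riemann--Roch space $\mathcal L(E)$ by at most one.

\begin{proposition}\label{roots}
Let $g\in K[x]$ be monic of degree $\ell$, with $g(0)=0$, $g'\ne0$, and $\Phi_g$ reducible. Then $g=\prod_{j\in\F_\ell}(x-\rho_j)$, where the $\rho_j$ are as in {\rm A)} or {\rm B)} for some $u,v\in K$.
\end{proposition}

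\begin{proof}
The polynomial $g(X)-t$ is irreducible and separable over $K(t)$. Let $\Omega$ be its splitting field and $G$ its Galois group. Since $\ell$ divides $|G|$, we may label the roots $x_j$, $j\in\F_\ell$, so that some $\sigma\in G$ acts by $x_j\mapsto x_{j+1}$. The $x_j$ with $j\neq0$ are the roots of $\Phi_g(X,x_0)$, which is reducible over $K(x_0)$. So $G$ is not $2$-transitive. By Proposition \ref{burnside}, $\mathrm{Gal}(\Omega/K(x_0))$ is generated by a map $\tau\colon x_j\mapsto x_{hj}$, where $h\in\F_\ell^*$ has order $k<n$. Note that $\tau\sigma\tau^{-1}=\sigma^h$.

As $t=g(x_j)$ for all $j$, the $x_j$ share one pole divisor $E$. It is $G$-invariant and has degree $[\Omega:K(x_0)]=k$. Hence $G$ acts on $\mathcal L(E)$, which contains $1$ and every $x_j$. We claim that
\begin{equation}\label{dim}
\dim\mathcal L(E)\ge k+1.
\end{equation}
\begin{itemize}
\item $\ell\ne p$. Here $\sigma$ is diagonalizable and non-trivial on $\mathcal L(E)$, so it has an eigenvalue $\lambda$ of order $\ell$. Being conjugate to $\sigma^h$, it has the $k+1$ distinct eigenvalues $1,\lambda,\lambda^h,\dots,\lambda^{h^{k-1}}$.

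\item $\ell=p$. Here $\Delta=\sigma-1$ is nilpotent. Let $s\ge1$ be largest with $c=\Delta^sx_0\neq0$, so that $x_0,\Delta x_0,\dots,\Delta^sx_0$ are linearly independent. The element $c$ is fixed by $\sigma$. It is therefore constant, since otherwise $\ell\le[\Omega:K(c)]\le\deg E=k$. Taking $1\le h<p$, we get
$$c=\tau c=(\sigma^h-1)^sx_0=(1+\sigma+\dots+\sigma^{h-1})^sc=h^sc.$$
So $k$ divides $s$, and $s+1\ge k+1$.
\end{itemize}

Subtracting $k-1$ places from $E$, we find by \eqref{dim} a function $z$ with a single, simple pole. Thus $\Omega=K(z)$, and $G$ acts by M\"obius transformations. Since $\sigma$ has order $\ell$, we may choose $z$ so that $\sigma z=\zeta z$ if $\ell\neq p$, and $\sigma z=z+1$ if $\ell=p$. The support of $E$ has fewer than $\ell$ points, so it consists of fixed points of $\sigma$. Moreover $\tau$ permutes the fixed points of $\sigma$.
\begin{itemize}
\item $\ell\ne p$. The fixed points are $0$ and $\infty$. A M\"obius transformation fixing both commutes with $\sigma$. So either $\tau$ fixes both and $k=1$, or $\tau$ swaps them, $k=2$, and $E=(0)+(\infty)$. In both cases $x_0=c_1z+c_2z^{-1}+c_0$ with $c_i\in K$, whence
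$$x_j-x_0=c_1z(\zeta^j-1)+c_2z^{-1}(\zeta^{-j}-1).$$

\item $\ell=p$. The only fixed point is $\infty$, so $x_0$ is a polynomial of degree $k$ in $z$, and $\tau$ is an affine map of order $k$ prime to $p$. After translating $z$, we may assume that $\tau$ multiplies $z$ by a primitive $k$-th root of unity. Then $\tau x_0=x_0$ gives $x_0=(uz)^k+c_0$ with $u\in K^*$ and $c_0\in K$, whence
$$x_j-x_0=(uz+ju)^k-(uz)^k.$$
\end{itemize}
Finally, evaluate $g(X)-g(x_0)=\prod_j(X-x_j)$ at a zero of $x_0$. Such a point lies outside the support of $E$. We obtain A) with $u,v$ the values of $c_1z,c_2z^{-1}$, or B) with $v$ the value of $uz$.
\end{proof}

\section{CPPs from polynomials of type A)}\label{sec:A}

In this section $\ell\ne p$.

\begin{theorem}\label{thmA}
Let $q\ge n^4$ and $b\in\F_{q^n}^*$. Then $b^{-1}x^d$ is a CPP of $\F_{q^n}$ if and only if
$$b=u(1-\zeta)+v(1-\zeta^{-1})$$
for a primitive $\ell$-th root of unity $\zeta$, where one of the following holds:
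\begin{enumerate}[i)]
\item $q$ is a primitive root modulo $\ell$ and $u,v\in\F_q$, with $uv=0$ if $\ell=3$;
\item $\ell\geq5$, $-q$ is a primitive root modulo $\ell$, $u\in\F_{q^2}$, and $v=u^q$.
\end{enumerate}
These conditions are sufficient for every $q$.
\end{theorem}

Recall that the Dickson polynomial $D_\ell(x,a)=x^\ell-\ell ax^{\ell-2}+\cdots$ is defined by $D_\ell(u+v,uv)=u^\ell+v^\ell$. For $a\in\F_q^*$ it is a PP of $\F_q$ exactly when $\ell\nmid q^2-1$ \cite[Theorem 7.16]{LN}, while $D_\ell(x,0)=x^\ell$.

\begin{proof}
Let the $\rho_j$ be as in A), and put $e=u+v$ and $a=uv$. Then
\begin{equation}\label{idA}
\begin{split}
\prod_{j}(x-\rho_j)&=D_\ell(x+e,a)-D_\ell(e,a)\\
&=x^\ell+\ell e\,x^{\ell-1}+\Bigl(\tbinom\ell2e^2-\ell a\Bigr)x^{\ell-2}+\cdots.
\end{split}
\end{equation}
Indeed, the right-hand side vanishes at each $\rho_j$, and these are distinct when $u,v$ are indeterminates. If $(u^q,v^q)=(u,v)$ put $\varepsilon=1$, and if $(u^q,v^q)=(v,u)$ put $\varepsilon=-1$; when both hold, either sign may be used. In these cases $e,a\in\F_q$ and
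\begin{equation}\label{frobA}
\rho_j^q=\rho_{\varepsilon qj}.
\end{equation}

Assume i) or ii). By \eqref{frobA} and Remark \ref{orbit}, $g_b$ is the polynomial \eqref{idA}. If $\ell\ge5$, then $\ell\nmid q^2-1$ because $\varepsilon q$ is a primitive root. If $\ell=3$, then $\ell\nmid q-1$ and $a=0$. So $g_b$ is a PP, and Proposition \ref{reduction} applies.

Conversely, let $b^{-1}x^d$ be a CPP. By Propositions \ref{reduction}, \ref{weil}, and \ref{roots}, $g_b$ has the form \eqref{idA}. Replacing $\zeta$ by a power, we may assume that $\rho_1=-b$. The coefficients in \eqref{idA} show that $e,a\in\F_q$. Hence the Frobenius map fixes or swaps $u$ and $v$, and \eqref{frobA} holds. Now
$$\rho_i-\rho_j=(\zeta^i-\zeta^j)(u-v\zeta^{-i-j}).$$
Since $\rho_0$ is a simple root, $u\ne v\zeta^{-s}$ for all $s\in\F_\ell^*$. So for $i\neq j$ we can have $\rho_i=\rho_j$ only if $i=-j$ and $u=v$.

The non-zero roots form a single Frobenius orbit. If $u\ne v$, this says that $\varepsilon q$ generates $\F_\ell^*$. If $u=v$, it says that $q$ and $-1$ together generate $\F_\ell^*$. In that case either $q$ is a generator, or $q$ has odd order $n/2$ and $-q$ is a generator, and we choose $\varepsilon$ accordingly. This gives i) or ii) when $\ell\geq 5$. For $\ell=3$, the condition $\ell\nmid q-1$ forces $\varepsilon=1$, and $a=0$ because $3\mid q^2-1$ and $g_b$ is a PP.
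\end{proof}

\begin{remark}\label{remA}
To recover the form of \cite[Theorem 3.1]{BGQZ}, put $\alpha=\zeta+\zeta^{-1}$ and $\beta=\zeta-\zeta^{-1}$. The case $a=0$ gives the $\F_q^*$-multiples of the elements $\zeta-1$. For odd $p$,
$$-2b=e(\alpha-2)+(u-v)\beta=e(\alpha-2)\pm\sqrt{\beta^2(e^2-4a)}.$$
Here $u,v\in\F_q$ when $e^2-4a$ is a square in $\F_q$, and $v=u^q$ when it is zero or a non-square. Also, $-q$ is a primitive root exactly when $q$ has order $n$ (if $4\mid n$) or order $n/2$ (if $4\nmid n$). This is the list of \cite{BGQZ}, except that its entries with $a\ne0$ must be deleted when $\ell=3$.

For $p=2$, the element $b$ is a root of $x^2+e\alpha x+\alpha(a\alpha+e^2)$. So $b=\alpha\sqrt a$ if $e=0$, and otherwise $b=e\alpha y$ with $y^2+y=1/\alpha+a/e^2$. The list in \cite{BGQZ} is built from these $y$. It lacks the factor $e\alpha$ and the case $e=0$.
\end{remark}

\begin{corollary}\label{cor}
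Let $\ell\ge5$. If $q$ or $-q$ is a primitive root modulo $\ell$, then there is $b\in\F_{q^n}^*$ such that $g_b$ is a Dickson polynomial and $b^{-1}x^d$ is a CPP of $\F_{q^n}$. If neither is, and $q\ge n^4$, then no monomial $b^{-1}x^d$ is a CPP of $\F_{q^n}$.
\end{corollary}

\begin{proof}
If $\varepsilon q$ is a primitive root, take $u\neq0$ with $u^q=\varepsilon u$, and $v=-u$. Then $b=u(\zeta^{-1}-\zeta)$ lies in $\F_{q^n}^*$ by \eqref{frobA}, and $g_b=D_\ell(x,-u^2)$ by \eqref{idA}. The rest is Theorem \ref{thmA}.
\end{proof}

\begin{remark}\label{remC}
As quoted in \cite{BGQZ,FLWW}, Conjecture 4.18 of \cite{WLHZ2015} predicts the first conclusion of Corollary \ref{cor} whenever $q=p^m$ and $\gcd(m,n)=\gcd(\ell,p^2-1)=1$. Under these hypotheses $\ell\geq5$, and $\pm q$ has the same order as $\pm p$ modulo $\ell$. So the conjecture holds, in every characteristic, when $p$ or $-p$ is a primitive root modulo $\ell$. This hypothesis is omitted in \cite{BGQZ,FLWW}, but it cannot be dropped. For $q=3^{11}$ and $\ell=13$, the orders of $q$ and $-q$ are $3$ and $6$, and no such CPP exists.
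\end{remark}

\section{CPPs from polynomials of type B)}\label{sec:B}

In this section $\ell=p$, so the condition $\ell\nmid q-1$ is automatic.

\begin{theorem}\label{thmB}
Let $q\ge n^4$ and $b\in\F_{q^n}^*$. Then $b^{-1}x^d$ is a CPP of $\F_{q^n}$ if and only if one of the following holds:
\begin{enumerate}[i)]
\item $b^{q-1}\in\F_p^*\setminus\{1\}$;
\item $b=e\bigl(1-(1+w)^k\bigr)$, where $e\in\F_q^*$, $k\mid n$, $k<n$, and $w^{q-1}$ is a generator of $\F_p^*$.
\end{enumerate}
These conditions are sufficient for every $q$.
\end{theorem}

The sufficiency of i) is also proved in \cite{FLWW}, and the PPs $f$ below go back to Dickson \cite{Di}.

\begin{proof}
Let the $\rho_j$ be as in B). Put $r=n/k\geq2$, $e=v^k$, $a=u^n$, and $f(x)=x(x^r-a)^k$. The polynomial $f(z^k)=(z^p-az)^k$ is invariant under $z\mapsto z+u$, so the argument used for \eqref{idA} gives
\begin{equation}\label{idB}
\prod_j(x-\rho_j)=f(x+e)-f(e).
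\end{equation}
If $e\in\F_q^*$, and $w=u/v$ and $\theta=w^{q-1}$ satisfy $\theta\in\F_p^*$, then
\begin{equation}\label{frobB}
\rho_j=e\bigl((1+jw)^k-1\bigr),\qquad\rho_j^q=\rho_{\theta j}.
\end{equation}

We first check that $f$ is a PP of $\F_q$ when $a\in\F_q^*$ is not an $r$-th power. Suppose that $f(x)=f(y)$ with $x\neq y$ in $\F_q$, and let $c=(y^r-a)/(x^r-a)$. Then $x=c^ky$, so $c\ne1$ and $c(c^{p-1}y^r-a)=y^r-a$. Hence $a=(c-1)^{p-1}y^r$ is an $r$-th power, a contradiction.

Assume i), and let $r$ be the order of $b^{q-1}$. Then $g_b=f$ with $a=(-b)^r\in\F_q^*$, and $a^{(q-1)/r}=b^{q-1}\ne1$. Assume ii), and choose $v$ with $v^k=e$ and $u=vw$. By \eqref{frobB} and Remark \ref{orbit}, $g_b$ is the polynomial \eqref{idB}. Here $a=e^rw^{p-1}\in\F_q^*$ and $a^{(q-1)/r}=\theta^k\neq1$. In both cases $g_b$ is a PP, and Proposition \ref{reduction} applies.

Conversely, let $b^{-1}x^d$ be a CPP. By Propositions \ref{reduction}, \ref{weil}, and \ref{roots}, $b\notin\F_q$ and $g_b$ has the form \eqref{idB}. Replacing $u$ by an $\F_p^*$-multiple, we may assume that $\rho_1=-b$. If $k=1$ or $v=0$, then $\rho_j=j^k\rho_1$ for all $j$, and i) follows. Otherwise
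$$g_b=x^p-ka\,x^{p-r}-ae\,x^{p-r-1}+\cdots,\qquad p-r-1>0,$$
so $a,e\in\F_q^*$. Then $w^{p-1}=a/e^r\in\F_q^*$, so $\theta\in\F_p^*$ and \eqref{frobB} holds. Since $b\notin\F_q$, we have $w\notin\F_p$. If $\rho_i=\rho_j$, then $1+iw=c(1+jw)$ with $c^k=1$. As $c\in\F_p$, this forces $c=1$ and $i=j$. Thus the $\rho_j$ are distinct. The non-zero ones form a single Frobenius orbit, so $\theta$ generates $\F_p^*$, which is ii).
\end{proof}

\begin{remark}\label{remB}
Let $\gamma$ generate $\F_q^*$. Case i) says that $b^r=\gamma^j$ with $\gcd(j,r)=1$, for some divisor $r>1$ of $n$. This is case i) of \cite[Theorem 4.1]{BGQZ}, from which the value $r=1$ must be excluded. Case ii) of that theorem corresponds to ours through $w=-\lambda u_0/v_0$, with a sign absorbed into $e$. Indeed, $w^{q-1}$ is then the norm of $u_0^{p-1}/e^r$ from $\F_q$ to $\F_p$, and the condition $u_0^{(p-1)(q-1)/r}\ne1$ imposed there becomes $k<n$.
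\end{remark}

\end{document}
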